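\documentclass[10pt]{elsarticle}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wn}[1]{[\![#1]\!]}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\Tz}{T_{\text{BEC}}^{(0)}}

\title{Condensation and superfluidity of a spherical Bose gas\\ beyond the Gaussian approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
We determine the condensate fraction, the superfluid fraction and the critical temperature of $N\to\infty$ weakly repulsive bosons on the surface of a sphere.
Earlier formulas for this geometry rest on the Bogoliubov approximation and on a phenomenological gas of vortices.
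Here we adopt the standard classical-field description and analyze its functional integral rigorously, keeping the full interaction and all vortex configurations.
For a coupling $mg_0/\hbar^2=N^{-\alpha}$, and at $t$ times the critical temperature of the ideal gas, the superfluid fraction tends to $1-\alpha t$ and the condensate fraction to $(1-\alpha t)\exp\{-(1-\alpha)t/[2(1-\alpha t)]\}$. Both vanish at $t=1/\alpha$.
The Bogoliubov prediction is the first-order expansion of this exponential, and it underestimates the critical temperature for every $\alpha<1$.
The derivation is based on reflection positivity across the great circles.

\tableofcontents

\section{Introduction}

\subsection{Condensation and superfluidity in spherical shells}
An infinite two-dimensional Bose gas at positive temperature can be superfluid, but it cannot condense. A closed shell has a finite area, and there both phenomena are possible. Bubble traps \cite{zobay}, now operated in microgravity \cite{carollo}, have made their relation an experimental question.

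The theory has been reviewed by Tononi and Salasnich \cite{review}. Its central predictions are the condensate fraction, the critical temperature and the superfluid density of interacting bosons on a sphere. The review leaves three problems open: to improve the critical temperature, to examine a predicted phase with condensation but no superfluidity, and to obtain the superfluid density from a partition function that contains the vortices. The work closest to these problems can be grouped as follows.

\begin{itemize}
\item \textit{Spherical gases.} The condensate fraction was obtained at the Gaussian level in Ref.~\cite{ts2019}, and the Landau superfluid density in Ref.~\cite{t2022}. Vortices were added as a Coulomb gas with an assumed core energy \cite{kotsubo,tps}. The recent extension to the fuzzy sphere \cite{shyta} computes the condensate fraction in the same approximation, and path-integral simulations have addressed small systems \cite{fantoni}.

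\item \textit{Flat quasicondensates.} Popov's theory \cite{popov,mora} assumes a single-valued Gaussian phase and predicts algebraic correlations, hence a nonzero order parameter in a finite system \cite{bramwell}. The Berezinskii-Kosterlitz-Thouless (BKT) temperature was estimated in Ref.~\cite{fisher} and computed by classical-field simulations in Refs.~\cite{prs,ps}.

\item \textit{Rigorous results.} For the lattice XY model, power-law bounds \cite{mcbryan,fs} and Gaussian fluctuations at rapidly vanishing temperature \cite{newman} are known. For the flat Bose gas there are estimates of the free energy \cite{dms,hj}, and derivations of the classical-field theory at fixed effective coupling \cite{lnr,fkss,caraci}. These results do not determine either fraction on the sphere.
\end{itemize}

\subsection{Phase diagram at large atom number}
Consider $N$ atoms of mass $m$, with contact interaction $g_0>0$, on a sphere of radius $R$. We define
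\begin{equation}
\tau=\frac{2mR^2k_{\text B}T}{\hbar^2},\qquad \tilde g=\frac{mg_0}{\hbar^2}=N^{-\alpha+o(1)},\qquad t=\frac{T}{\Tz},
\label{scaling}
\end{equation}
where the ideal-gas critical temperature $\Tz$ corresponds to $N=\tau[\ln\tau+O(1)]$ \cite{review}. The ratio between $R$ and the healing length is $N^{(1-\alpha)/2+o(1)}$, so that $0\le\alpha\le1$ connects large shells to nearly ideal ones. For $\alpha t<1$ we will obtain
\begin{equation}
\boxed{\;\frac{n_s}{n}\to1-\alpha t,\qquad \frac{n_0}{n}\to(1-\alpha t)\,e^{-\Theta},\qquad \Theta=\frac{(1-\alpha)\,t}{2(1-\alpha t)},\;}
\label{main}
\end{equation}
while both fractions tend to zero for $\alpha t\ge1$.

These are the formulas that Popov's picture suggests when it is carried over to the sphere. Our contribution is to derive them without assuming that picture: the existence of a single-valued phase and its Gaussian statistics are both proved. Our only physical approximation is the classical-field model of Section \ref{model}. All that follows it is a theorem about this model.

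\section{Formalism and basic inequalities}

\subsection{The classical-field functional integral}
\label{model}
When $\tilde g\ll1$ and $g_0n\ll k_{\text B}T$, which here means $\tilde g\ln N\ll1$, the strong fluctuations belong to the zero Matsubara frequency. The classical-field description \cite{prs,ps} keeps the full interaction of this component and treats the other frequencies as free, up to a shift of the chemical potential.

We rescale lengths by $R$ and the field by $(2mk_{\text B}T/\hbar^2)^{1/2}$. On the unit sphere, let $H=-\Delta$, with eigenvalues $\epsilon_l=l(l+1)$, and let $(f,g)=\int\bar fg$. The static field $\psi$ has the distribution
\begin{equation}
\text d\nu=Z^{-1}e^{-V}\text d\nu_M,\qquad V=\int\wick{\mathcal V(\psi)},\qquad \mathcal V(z)=\frac\lambda2(|z|^2-\rho)^2,\qquad \lambda=2\tilde g\tau .
\label{measure}
\end{equation}
Here $\nu_M$ is the complex Gaussian measure with covariance $C_M=(H+M)^{-1}$, and the colons denote its Wick ordering. Changing $M$ only changes the quadratic term of the action, so we impose
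\begin{equation}
M=\lambda,\ \rho\ge0\qquad\text{or}\qquad M\ge\lambda,\ \rho=0 .
\end{equation}
With a cutoff, the bare chemical potential is proportional to $\lambda\rho-M+2\lambda C_M(x,x)$, and therefore takes each value once along this curve.

We write $\av{\cdot}$ for the average in $\nu$, $\Pi_L$ for the projector on $l\le L$, and $n_l=(e^{\epsilon_l/\tau}-1)^{-1}$. With $\hat l=-i\partial_\varphi$ and $\mathcal L_L=(\psi,\Pi_L\hat l\psi)$, adding the free nonzero frequencies gives
\begin{align}
N_0&=\tau\av{|\psi_{00}|^2},\qquad
N=N_0+\sum_{l\ge1,\,m_l}\Big[\tau\av{|\psi_{lm_l}|^2}+n_l-\frac{\tau}{\epsilon_l}\Big],\label{number}\\
\frac{\av{L_z^2}}{\hbar^2}&=\lim_{L\to\infty}\bigg\{\tau^2\av{\mathcal L_L^2}+\sum_{1\le l\le L,\,m_l}m_l^2\Big[n_l(n_l+1)-\frac{\tau^2}{\epsilon_l^2}\Big]\bigg\}.
\end{align}
As in Ref.~\cite{review}, the number $N_s$ of superfluid atoms is defined by equating the moment of inertia $\av{L_z^2}/(k_{\text B}T)$ to $\frac23mR^2(N-N_s)$. Since $\sum_l(2l+1)[n_l-\epsilon_ln_l(n_l+1)/\tau]=O(\tau)$, this means
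\begin{equation}
N_s=\tau[\sigma+O(1)],\qquad \sigma=\lim_{L\to\infty}\big[\av{(\psi,\Pi_L\psi)}-3\av{\mathcal L_L^2}\big].
\label{sigma}
\end{equation}

\begin{theorem}
Fix $t>0$ and $0\le\alpha\le1$, and let $N\to\infty$ as in Eq.~\eqref{scaling}, with the chemical potential determined by Eq.~\eqref{number}. Assume $\lambda\ge1$, which is automatic for $\alpha<1$. If $\alpha t<1$, the fractions $n_s/n=N_s/N$ and $n_0/n=N_0/N$ have the limits \eqref{main}. If $\alpha t\ge1$, both tend to zero.
\end{theorem}

\subsection{Notation and standard tools}
We set $K=\ln N$, and in all asymptotic estimates we suppose
\begin{equation}
\lambda\ge1,\qquad \rho\le CK,\qquad \ln M\le CK .
\label{range}
\end{equation}
Section \ref{local} shows that this covers the theorem. The constants $c,C$ do not depend on $N$, and $\|\cdot\|_p$ is the norm of $L^p(\nu)$. For a random variable, $X=O(y)$ means $\|X\|_p\le C_py$ for every finite $p$.

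We use three standard facts \cite{simon,dimock}.
\begin{itemize}
\item \textit{Wick powers.} They belong to the Sobolev space $\mathcal H^{-1/4}$, with all moments finite. A polynomial $X$ of degree $j$ in a Gaussian field obeys $\|X\|_p\le(p-1)^{j/2}\|X\|_2$ in the Gaussian measure, for $p\ge2$. The weight $e^{-V}$ has all moments.

\item \textit{Markov property.} Given the field outside a cap, the field of $\nu_M$ inside it is a solution of $(H+M)h=0$ plus an independent Gaussian field with Dirichlet conditions. Given the field on a great circle, the two hemispheres are independent mirror copies in law. Thus $\nu_M$ and $\nu$ are \textit{reflection positive}: the product of a real observable of one hemisphere and of its mirror image has a nonnegative average.

\item \textit{Integration by parts.} Let $G$ act on finitely many harmonics, with $\re\operatorname{Tr}G=0$, and let $\partial_Y$ be the derivative along $Y=G\psi$. For smooth $F$ of polynomial growth,
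\begin{equation}
\av{\partial_YF}=2\av{F\re(Y,H\psi+W)},\qquad W=M\psi+\lambda\,\wick{(|\psi|^2-\rho)\psi}.
\label{ibp}
\end{equation}
\end{itemize}

For $r\le1$, let $P_r$ be an average over caps of radius $r$, with a smooth nonnegative radial kernel whose $j$th derivatives are bounded by $C_jr^{-2-j}$. Its eigenvalues $p_l$ satisfy $|1-p_l|\le\epsilon_lr^2/4$ and decay faster than any power of $lr$. The Green function is $H^{-1}(x,y)=-\frac1{2\pi}\ln\sin(d/2)+\text{const}$, where $d$ is the distance between $x$ and $y$.

The kernel of $H^{-1}(1-P_r)$ is radial and harmonic for $d>r$, hence constant there. Subtracting this constant defines an operator $\Gamma_r$ of range $r$, which gains two derivatives and satisfies $H\Gamma_r=1-P_r$. On tangent vector fields we define $P_r=1+\nabla\Gamma_r\dv+\nabla^\perp\Gamma_r\curl$. It has the same range and eigenvalues, and $P_r\nabla=\nabla P_r$. Finally, the coarse-grained fields are
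\begin{equation}
\Psi_r=S_r\psi,\qquad S_r=\tfrac12P_r(1+P_r).
\end{equation}

\subsection{Gaussian domination on the sphere}
We first extend to the sphere the chessboard and infrared bounds known for flat tori \cite{fss,fils}. Lattice reflections are replaced by random folds, in the spirit of random two-point symmetrization \cite{burchard}.

Assign a polynomial $q_x$ continuously to each point, and let $Z[q]=\int\text d\nu_M\exp(-\int\wick{q_x(\psi(x))}\,\text dx)$. We need only two families: $q_x=s(x)\mathcal V$ with $0\le s\le2$, and
\begin{equation}
q_x(z)=\mathcal V(z+w(x))+M|z+w(x)|^2-M|z|^2
\label{shifted}
\end{equation}
with $w$ in a bounded set. In each family $\ln Z[q]$ is bounded, and continuous in the $L^2$ norm of the coefficients (\ref{stability}). We claim that
\begin{equation}
\ln Z[q]\le\int\frac{\text dy}{4\pi}\,\ln Z[q_y],
\label{folding}
\end{equation}
where on the right the single polynomial $q_y$ is used on the whole sphere.

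Let the fold $\mathcal F_e$ fix the hemisphere $x\cdot e\ge0$ and reflect the other one onto it. Reflection positivity and the Schwarz inequality give $Z[q]^2\le Z[q\circ\mathcal F_e]\,Z[q\circ\mathcal F_{-e}]$. Hence $\ln Z[q]$ is at most the mean of $\ln Z[q\circ\mathcal F]$, where $\mathcal F$ is a composition of $j$ folds with independent uniform directions.

A fold never increases a distance. If two points are farther apart than $\delta$, a random fold brings them within $\delta$ with a probability bounded below, since it suffices that the mirror be near their bisector. Applying this to a finite net, we see that the diameter of the image of $\mathcal F$ tends to zero in probability as $j\to\infty$. By rotational invariance, the image of a uniformly chosen point is uniform. Bounded convergence gives Eq.~\eqref{folding}, which extends by continuity to piecewise constant $s(x)$.

For the family \eqref{shifted}, translating $\psi$ shows that $Z[q]=Z\av{e^{2\re(Hw,\psi)-(w,Hw)}}$, which equals $Z$ for constant $w$. Therefore
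\begin{equation}
\av{e^{2\re(f,\psi)}}\le e^{(f,H^{-1}f)}\qquad\text{whenever }\int f=0 .
\label{gd}
\end{equation}
At second order in $f$ this gives $\av{|\psi_{lm_l}|^2}\le1/\epsilon_l$. From Eq.~\eqref{number} we obtain a bound valid at every radius, coupling and temperature of the model:
\begin{equation}
N_0\ge N-\sum_{l\ge1}\frac{2l+1}{e^{l(l+1)/\tau}-1}.
\label{finite}
\end{equation}

We will use three further consequences of Eq.~\eqref{gd}.
\begin{itemize}
\item[(G1)] $\Psi_r(x)-\Psi_s(x)$ has Gaussian tails, with variance at most $C(1+|\ln(r/s)|)$.
\item[(G2)] For $j\ge1$, $r^j\nabla^j\Psi_r$ has Gaussian tails with bounded variance. By Sobolev embedding, so does its supremum on a cap of radius $Cr$.
\item[(G3)] Let $\mathcal Q\ge0$ be a Hermitian form in $\psi$ that vanishes on constants. If it has mean $\mathcal Q_0$ and bounded variance in the Gaussian measure of covariance $H^{-1}$, then $\nu(\mathcal Q>\mathcal Q_0+y)\le Ce^{-cy}$.
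\end{itemize}
To obtain (G3), write $e^{c\mathcal Q}$ as a Gaussian superposition of exponentials of linear forms and apply Eq.~\eqref{gd}. For small $c$, the resulting determinant is at most $Ce^{c\mathcal Q_0}$.

\subsection{Short distances and equation of state}
\label{local}
Shifting $\psi$ by $\sqrt\rho$ and using Jensen's inequality gives $Z\ge e^{-4\pi\lambda\rho}$. In \ref{stability} we show that $\ln Z[2\mathcal V]\le C\lambda K^2$, and that the spatial mean $\zeta=\int\psi/(4\pi)$ is $O(\sqrt K)$. We now choose a length somewhat below the healing length,
\begin{equation}
a=M^{-1/2}K^{-4},
\end{equation}
fix a point $x$, and set $z=\Psi_a(x)$. By Eq.~\eqref{gd}, $z=O(\sqrt K)$.

Let $V_B$ be the part of $V$ in the cap $B$ of radius $40a$ around $x$. Equation \eqref{folding} gives $\av{e^{\pm V_B}}\le e^{C\lambda K^2a^2}\le C$. Write $\psi=h+\phi$ in $B$, as in the Markov property. Let $\nu'$ be the measure in which $h$ has the same law as in $\nu$, while $\phi$ is an independent Gaussian Dirichlet field. Then $\text d\nu/\text d\nu'=e^{-V_B}\av{e^{V_B}|h}$, and
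\begin{equation}
\int\Big(\frac{\text d\nu}{\text d\nu'}\Big)^{3/2}\text d\nu'\le\av{e^{-V_B}}^{1/2}\av{e^{V_B}}^{1/2}\le C .
\end{equation}
By H\"older's inequality, bounds on all moments pass from $\nu'$ to $\nu$.

We restrict the fields to the cap of radius $20a$, rescaled to unit size. There $h$ is an average of $\psi$ on $\partial B$, with total weight $1-O(Ma^2)$. Subtracting this weight times $z$ and applying Eq.~\eqref{gd}, we find that $h-z$ and its derivatives are $O(1)$. The Dirichlet Wick powers of $\phi$ are $O(1)$ in $\mathcal H^{-1/4}$. The two Wick orderings differ by a smooth variance of order $\ln[1/(Ma^2)]=O(\ln K)$. The binomial formula then gives, for every monomial $q$ of degree $j\le4$,
\begin{equation}
\wick{q(\psi)}=q(z)+O(K^{(j-1)/2})\qquad\text{in the rescaled norm of }\mathcal H^{-1/4}.
\label{ope}
\end{equation}
In particular, $\psi-z=O(1)$ and $a^2W=O(K^{-6})$.

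Jensen's inequality also gives $\av V\le-\ln Z\le4\pi\lambda\rho$. By homogeneity and Eq.~\eqref{ope},
\begin{equation}
\av{(|\Psi_a|^2-\rho)^2}\le CK^{3/2},\qquad \av{\wick{|\psi|^2}}=\rho+O(K^{3/4}).
\label{amplitude}
\end{equation}
Equation \eqref{number} reads $N/\tau=4\pi\av{\wick{|\psi|^2}}+\ln(\tau/M)+O(1)$, so that the equation of state is
\begin{equation}
\Big(\frac1t-\alpha\Big)K=4\pi\rho-\ln\frac M\lambda+o(K).
\label{eos}
\end{equation}
The atom number increases continuously with the chemical potential. Evaluating it at the two ends of the range \eqref{range} shows that the required value lies inside, for $C$ large. If $\alpha t<1$, we have $M=\lambda$ and $4\pi\rho/K\to1/t-\alpha$. If $\alpha t\ge1$, we have $\rho=o(K)$.

\section{Currents and vortices on the sphere}

\subsection{Fluctuations of local vector fields}
\label{white}
An error that is small at each point could still matter after being summed over all length scales. We show that, for vector fields, reflection positivity prevents this: their fluctuations are bounded by those of a white noise.

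A \textit{bump} of size $s$ is a test field $v$ supported in a given cap of radius $s$, with $|\nabla^jv|\le s^{-2-j}$ for $j=0,1,2$. For a real random tangent field $E$ with $O(3)$-invariant law, define
\begin{equation}
\wn E_s=s\,\Big\|\sup_v\Big|\int E\cdot v\Big|\Big\|_2,\qquad \wn E=\sup_{0<s\le1}\wn E_s .
\end{equation}
If $e_l$ is the mean squared norm of the component of $E$ with angular momentum $l$, then
\begin{equation}
c\,s^2\sum_{l\le1/s}e_l\le\wn E_s^2\le C\,s^2\sum_l\frac{e_l}{(1+s^2\epsilon_l)^2}.
\label{spectral}
\end{equation}
For the lower bound, test with the kernel of $P_s$. For the upper one, write $\int E\cdot v=\int(1+s^2H)^{-1}E\cdot(1+s^2H)v$, where $H$ is now the Hodge Laplacian. Thus $\wn E^2$ is equivalent to $\sup_Lb_L$, with $b_L=L^{-2}\sum_{l\le L}e_l$.

We call $E$ \textit{$r$-local} if it is an $O(3)$-covariant function of $\psi$, and $E(x)$ depends only on the field within a distance $Cr$ of $x$. For such fields we prove
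\begin{equation}
\|E(x)\|_2+r\|\nabla E(x)\|_2\le\delta/r\quad\Longrightarrow\quad\wn E\le C\delta .
\label{wn}
\end{equation}

Let $c_\parallel(d)$ and $c_\perp(d)$ be the two-point functions of the components of $E$ along and across the geodesic from $x$ to $y$. For $d>2Cr$, the mirror that exchanges the two points separates their caps. It reverses the parallel component and preserves the perpendicular one. Hence, with $b=\dv E$,
\begin{equation}
c_\parallel\le0\le c_\perp,\qquad \av{b(x)b(y)}\ge0\qquad(d>2Cr).
\label{signs}
\end{equation}
Let $Q_s$ multiply the harmonics by $e^{-sl}$, and define
\begin{equation}
\mathcal D(s)=s^2\|Q_s\dv E(x)\|_2,\qquad \mathcal C(s)=s^2\|Q_s\curl E(x)\|_2 .
\end{equation}
These quantities control one octave of the spectrum, since $\mathcal D^2+\mathcal C^2\ge cs^2\sum_{1/s\le l<2/s}e_l$. As a function of $\xi=\cos d$, the kernel of $Q_s^2$ is the Poisson kernel
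\begin{equation}
\Phi_s(\xi)=\Phi_s(1)\Big[1+\frac{1-\xi}{2\sinh^2s}\Big]^{-3/2},\qquad c\le s^2\Phi_s(1)\le C .
\end{equation}
It is increasing and convex in $\xi$. Integrating by parts in $x$ and $y$, we find
\begin{equation}
\mathcal D(s)^2-\mathcal C(s)^2=s^4\int\big[(1-\xi)\Phi_s'+(1-\xi^2)\Phi_s''\big](c_\perp-c_\parallel)\,\text dy .
\end{equation}
The bracket lies between $0$ and $Cs^{-4}$. Only the region $d\le2Cr$ can contribute negatively, and there $|c_\perp|,|c_\parallel|\le\delta^2/r^2$. Therefore
\begin{equation}
\mathcal C(s)\le\mathcal D(s)+C\delta .
\label{transverse}
\end{equation}

Next, for $s\le s'\le1$, the difference $\Phi_{s'}/\Phi_{s'}(1)-\Phi_s/\Phi_s(1)$ lies between $0$ and $Cd^2/s^2$. We integrate it against $\av{b(x)b(y)}$, using Eq.~\eqref{signs} at large distance and $\|b\|_2\le C\delta/r^2$ at short distance. The result is
\begin{equation}
s^2\|Q_sb\|_2\le C\delta+Css'\|Q_{s'}b\|_2,\qquad s^2\|Q_sb\|_2\le C\delta+Cs\Big\|\int b\,\Big\|_2 ,
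\label{longitudinal}
\end{equation}
where the second inequality uses the constant $1$ in place of $\Phi_{s'}/\Phi_{s'}(1)$. Since $\int\dv E=0$, we get $\mathcal D+\mathcal C\le C\delta$ at every scale. Summing over octaves proves Eq.~\eqref{wn}.

Applying Eq.~\eqref{wn} to $P_rE$ controls the modes $l\le1/r$ by $\wn E_r$. Hence, by Eq.~\eqref{spectral}, every $r$-local field also satisfies
\begin{equation}
\wn E\le C\sup_{s\le r}\wn E_s .
\label{extend}
\end{equation}

\subsection{The current and its Ward identity}
In this subsection and the next, $P=P_a$ and $\Gamma=\Gamma_a$. For a real tangent field $v$, let $D_v=v\cdot\nabla+\frac12\dv v$, which is antisymmetric. We define a current from which the ultraviolet part has been removed:
\begin{equation}
J(v)=-\im(D_v\psi,\,P\psi-\Gamma W).
\end{equation}
For smooth real $\chi$, it obeys the exact identity
\begin{equation}
\av{\partial_YF}=2\av{F\,J(\nabla\chi)},\qquad Y=iG_\chi\psi,\qquad G_\chi=\chi+\Gamma D_{\nabla\chi}.
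\label{ward}
\end{equation}

To derive it, use Eq.~\eqref{ibp} with $i\Pi_LG_\chi\Pi_L$, whose trace is imaginary. From $[H,\chi]=-2D_{\nabla\chi}$ and $H\Gamma=1-P$, the kinetic term is $-\im(D_{\nabla\chi}\Pi_L\psi,P\Pi_L\psi)$. The interaction term is $\im(D_{\nabla\chi}\Pi_L\psi,\Gamma\Pi_LW)+\im(\Pi_L\chi\Pi_L\psi,W)$. It remains to show that the last piece vanishes as $L\to\infty$.

The linear part of $W$ and the Wick contractions contribute real numbers to $(\Pi_L\chi\Pi_L\psi,W)$, because $\Pi_L\chi\Pi_L$ is real and symmetric. The ordered quartic part converges to the real quantity $\lambda\int\chi\,\wick{|\psi|^4}$. Indeed, the Gaussian variance of the difference is at most a constant times $\operatorname{Tr}(X_LC_MX_LC^{(3)})$, where $X_L=\Pi_L\chi\Pi_L-\chi$ and $C^{(3)}$ has the kernel $C_M(x,y)^3$. This trace tends to zero, because $X_L\to0$ strongly and both kernels are square integrable.

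Let $\mathbf J$ be the smooth $a$-local field defined by $\int\mathbf J\cdot v=J(Pv)$. We insert $\psi=z+O(1)$ and $a^2W=O(K^{-6})$ from Eq.~\eqref{ope}. The term of $J(v)$ quadratic in $z$ vanishes, and the linear one is $\im[\bar z\int v\cdot\nabla(1+P)\psi/2]$. Thus
\begin{equation}
\mathbf J=\im(\bar\Psi_a\nabla\Psi_a)+O(1/a),
\label{current}
\end{equation}
and the gradient of the remainder is $O(1/a^2)$.

\subsection{An exact formula for the superfluid density}
Let $v_z$ generate the rotations around the $z$ axis, so that $D_{v_z}=\partial_\varphi$. We apply Eq.~\eqref{ibp} to $Y_L=\Pi_L\hat l\,\Gamma\psi$, for which
\begin{equation}
\re(Y_L,H\psi+W)=\mathcal L_L-J_L,\qquad J_L=\re(\Pi_L\hat l\psi,P\psi-\Gamma W)\longrightarrow J(v_z).
\end{equation}
The choice $F=\mathcal L_L+J_L$ gives $\av{\mathcal L_L^2}-\av{J_L^2}=\frac12\av{\partial_{Y_L}(\mathcal L_L+J_L)}$. By isotropy, $\hat l^2$ can be replaced by $H/3$ inside the average, so that $\frac32\av{\partial_{Y_L}\mathcal L_L}=\av{(\psi,\Pi_L(1-P)\psi)}$. The divergent terms of Eq.~\eqref{sigma} cancel, leaving
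\begin{equation}
\sigma=\av{(\psi,P\psi)}-3\av{J(v_z)^2}-\tfrac32\av{\partial_YJ(v_z)},\qquad Y=\hat l\,\Gamma\psi .
\end{equation}
Here $\partial_YJ(v_z)=2\re(Y,\hat lP\psi)-\re(\Gamma\hat lY,W)-\re(Y,\partial_YW)$. On each cap of radius $a$, Eq.~\eqref{ope} gives $Y=O(a)$ in the rescaled $\mathcal H^{3/4}$, and products of two such functions lie in $\mathcal H^{1/4}$. Summing over a partition of unity, the three terms are $O(1)$, $O(Ma^2K^{3/2})$ and $O(Ma^2K)$. With Eq.~\eqref{amplitude}, we obtain
\begin{equation}
\sigma=4\pi\rho-3\av{J(v_z)^2}+o(K).
\label{sigma2}
\end{equation}
The second term contains the depletion of the superfluid by the vortices.

We can now settle the case $\alpha t\ge1$. There $\rho=o(K)$, and Eq.~\eqref{amplitude} gives $\|\Psi_a\|_4=o(\sqrt K)$. By Eqs.~\eqref{current} and \eqref{wn}, $\wn{\mathbf J}=o(\sqrt K)$, and hence $\sigma=o(K)$. Moreover, $N_0/\tau=4\pi\av{|\zeta|^2}\le4\pi\av{|\Psi_a|^2}=o(K)$. Since $N/\tau\sim K/t$, both fractions vanish. From now on $\alpha t<1$, and $\rho$ is comparable to $K$.

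\subsection{Vortices and the single-valued phase}
\label{vortices}
Let $u_s=\Psi_s/\sqrt\rho$. Suppose that, for some fixed $0<\eta_0\le1/2$ and some scale $r\in[a,1]$,
\begin{equation}
\sup_{a\le s\le r}\nu\big(u_s(x)\notin\mathcal A\big)\to0,\qquad \mathcal A=\{\eta_0\le|z|\le2\}.
\label{hyp}
\end{equation}
This hypothesis concerns a single point, and allows many vortices on the sphere. We will verify it in Section \ref{iteration}.

Choose a smooth one-form $\omega=\kappa(|z|)\,\text d\arg z$ on the complex plane, with $\kappa=1$ on $[\eta_0/2,3]$, and $\kappa=0$ near the origin and beyond $4$. The regularized phase gradient is $A_s=\omega(u_s)\nabla u_s$. Since $|u_a|\to1$ in probability, Eqs.~\eqref{current}, \eqref{wn} and (G2) give
\begin{equation}
\wn{\mathbf J-\rho A_a}=o(\sqrt\rho),\qquad \wn{A_s}\le C/\sqrt\rho .
\label{JA}
\end{equation}
For every large integer $k$, we now construct a smooth single-valued field $\vartheta$ such that
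\begin{equation}
\sqrt\rho\,\wn{A_a-A_r-\nabla\vartheta}\le\varepsilon_k+o(1),\qquad
\nu\Big(\vartheta(x)\not\equiv\arg\frac{u_a(x)}{u_r(x)}\ \text{mod }2\pi\Big)\le\varepsilon_k+o(1),
\label{lift}
\end{equation}
where $\varepsilon_k=Ck\,e^{-ck^{1/4}}$. The limit $N\to\infty$ is always taken at fixed $k$, and $c,C$ do not depend on $k$.

Divide $[a,r]$ into $k$ intervals of equal logarithmic length. Let $r'<r''$ be the ends of one interval, and write $u'=u_{r'}$ and $u''=u_{r''}$. Then $\ln(r''/r')\le C\rho/k$, and $u'-u''$ has Gaussian tails with variance at most $C/k$. Let $B=\sqrt\rho\,\varpi(u')\nabla u'$, where $\varpi$ is a fixed smooth one-form supported in a disc $|z-z_0|\le\eta$. Let $\phi$ be a fixed function, bounded together with its derivatives. In \ref{weighted} we prove
\begin{align}
\wn{\phi(u'')B}&\le C\wn B+o(1),\label{multiplier}\\
\wn{\phi(u'')B}&\le Ce^{-\eta k^{1/4}}+o(1)\qquad\text{if }\phi(w)=0\text{ for }|w-z_0|\le4\eta .\label{separated}
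\end{align}

Set $\eta=\eta_0/40$. Take a finite smooth partition of unity $\{\phi_i\}$ of the plane, in which $\phi_0$ vanishes for $|z|\le5$ and every other $\phi_i$ is supported within $\eta$ of a point $z_i$. If $z_i$ is within $10\eta$ of $\mathcal A$, let $f_i$ be a smooth function supported in $|z|\le4$ and equal to a branch of $\arg z$ for $|z-z_i|\le10\eta$. For all other indices let $f_i=0$. Define
\begin{equation}
f(z,w)=\sum_i\phi_i(w)[f_i(z)-f_i(w)],\qquad \vartheta=\sum_{\text{intervals}}f(u',u'').
\end{equation}
In a neighborhood of the set $\{w\in\mathcal A,\ |z-w|\le\eta\}$ we have $f=\arg(z/w)$. The pair $(u',u'')$ lies outside this set with probability at most $Ce^{-ck}+o(1)$, which proves the second part of Eq.~\eqref{lift}.

For the first part, each interval contributes the $r''$-local field $A_{r'}-A_{r''}-\nabla f(u',u'')$. Its term in $\nabla u''$ has a bounded coefficient, which vanishes on the set above. By (G2), H\"older's inequality and Eq.~\eqref{extend}, the norm of this term is at most $[Ce^{-ck}+o(1)]/\sqrt\rho$. The term in $\nabla u'$ is the finite sum
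\begin{equation}
\sum_{i\ge0,\ j\ge1}\phi_i(u'')\,[\phi_j(\omega-\text df_i)](u')\,\nabla u' .
\end{equation}
For each summand there are three possibilities.
\begin{itemize}
\item The support of $\phi_j$ misses $\mathcal A$. By Eq.~\eqref{hyp}, the corresponding $B$ and its gradient vanish with probability tending to one. Equations \eqref{wn} and \eqref{multiplier} bound the norm by $o(\rho^{-1/2})$.
\item The function $\phi_i$ vanishes within $4\eta$ of $z_j$. Then Eq.~\eqref{separated} applies.
\item Neither holds. Then $|z_i-z_j|\le5\eta$ and $z_i$ is within $6\eta$ of $\mathcal A$. Thus $\omega=\text df_i$ on the support of $\phi_j$, and the summand is zero.
\end{itemize}
Adding the $k$ intervals proves Eq.~\eqref{lift}. We also note that $\nabla\vartheta=O(k/(a\sqrt\rho))$, by (G2).

\section{Condensate fraction, superfluid fraction and critical temperature}

\subsection{Gaussian statistics of the phase}
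\label{gaussian}
We measure scales by $\theta(r)=\ln(r/a)/(4\pi\rho)$. Suppose that Eq.~\eqref{hyp} holds and that $\theta(r)\to\theta>0$. We show that
\begin{equation}
|u_r(x)|^2\to e^{-\theta}\qquad\text{in probability.}
\label{modulus}
\end{equation}

For $j=1$ or $2$, place $2j$ charges $q_i=\pm1$, with zero sum, at points $x_i$ whose mutual distances lie between $r/K$ and $4r$. Define
\begin{equation}
\chi=H^{-1}P_a\sum_iq_i\delta_{x_i},\qquad X=\int A_a\cdot\nabla\chi,\qquad
F_s=e^{i(s-1)X}\prod_{q_i=1}u_a(x_i)\prod_{q_i=-1}\bar u_a(x_i),
\end{equation}
with $0\le s\le1$, and let $\chi_0=S_a^2\chi$. From the form of the Green function, the three numbers $\int|\nabla\chi|^2$, $\int\nabla\chi_0\cdot\nabla\chi$ and $\sum_iq_i\chi_0(x_i)$ all equal
\begin{equation}
\frac j\pi\ln\frac ra+O(\ln K)=4j\theta\rho+o(\rho).
\label{energy}
\end{equation}
Expanding in harmonics and using Eq.~\eqref{spectral}, we have for every invariant field $E$
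\begin{equation}
\Big\|\int E\cdot\nabla\chi\Big\|_2\le C\sqrt\rho\,\wn E,\qquad \Big\|\int E\cdot\nabla P_r\chi\Big\|_2\le C\wn E .
\label{test}
\end{equation}
In the first bound each octave up to $l\sim1/a$ contributes at most $C\wn E^2$ to the squared norm. In the second, neutrality suppresses the octaves with $lr<1$ by a factor $(lr)^2$, and $P_r$ suppresses the others.

We first calculate $\av{F_0}$. Up to a constant, $\chi=P_r\chi+\Gamma_rP_a\sum_iq_i\delta_{x_i}$, and the gradient of the second term has $L^1$ norm $O(r)$. Since $A_r=O(1/(r\sqrt\rho))$, Eqs.~\eqref{JA} and \eqref{test} show that $\int A_r\cdot\nabla\chi\to0$ in $L^2$. Moreover, $\int\nabla\vartheta\cdot\nabla\chi=\sum_iq_i\vartheta(x_i)+O(k/\sqrt\rho)$. Hence, by Eq.~\eqref{lift},
\begin{equation}
\Big\|X-\sum_iq_i\vartheta(x_i)\Big\|_2\le C\varepsilon_k+o(1).
\end{equation}
The values $u_r(x_i)$ differ by $O(\rho^{-1/2})$ and lie in $\mathcal A$ with probability tending to one, so their phases cancel by neutrality. The second part of Eq.~\eqref{lift}, with $k$ arbitrarily large, gives $F_0\to1$ in probability. All moments are bounded, and therefore $\av{F_0}\to1$.

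We next apply Eq.~\eqref{ward} with $P_a\chi$ in place of $\chi$, in the manner of Stein's characterization of the Gaussian law \cite{stein}. Since $G_{P_a\chi}1=S_a\chi$, we can write
\begin{equation}
\partial_Y\Psi_a=i\chi_0\Psi_a+\mathcal R,\qquad \mathcal R=i\big[S_aG_{P_a\chi}\psi-(S_aG_{P_a\chi}1)\,S_a\psi\big].
\end{equation}
The remainder is bilinear in $\chi$ and $\psi$, has range $4a$, and vanishes if either of them is constant. By Eq.~\eqref{ope} and the Poincar\'e inequality, $\mathcal R/a$ and $\nabla\mathcal R$ are $O(1)$ times the root mean square of $\nabla\chi$ on a cap of radius $4a$. Because $\omega$ is invariant under phase rotations,
\begin{equation}
\partial_YX=\int\kappa(|u_a|)\,\nabla\chi_0\cdot\nabla\chi+O(\rho^{-1/2})\int|\nabla\chi|^2 .
\end{equation}
Now $\kappa(|u_a|)\to1$ in every $L^p$, and Eq.~\eqref{energy} gives $\av{\partial_YF_s}=4ij\theta\rho s\av{F_s}+o(\rho)$. By Eqs.~\eqref{JA} and \eqref{test}, $X-J(\nabla P_a\chi)/\rho\to0$ in $L^2$. Thus, uniformly in $s$,
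\begin{equation}
\frac{\text d\av{F_s}}{\text ds}=i\av{XF_s}=\frac{i}{2\rho}\av{\partial_YF_s}+o(1)=-2j\theta s\av{F_s}+o(1),
\end{equation}
whose solution gives $\av{F_1}\to e^{-j\theta}$.

Finally, we average each $x_i$ with the kernel of $S_r$. Configurations with two points closer than $r/K$ have vanishing weight, so $\av{|S_ru_a|^{2j}}\to e^{-j\theta}$ for $j=1,2$. The variance of $|S_ru_a|^2$ therefore vanishes. Since $u_r-S_ru_a=O(\rho^{-1/2})$ by Eq.~\eqref{gd}, this proves Eq.~\eqref{modulus}.

\subsection{From the healing length to the whole sphere}
\label{iteration}
We now remove the hypothesis \eqref{hyp} by induction on the scale. For $\theta=0$, Eq.~\eqref{modulus} follows from Eq.~\eqref{amplitude} and (G1). Suppose that it holds for every sequence of scales with limit at most $\theta_1$, and let
\begin{equation}
\theta(r)\to\theta,\qquad \theta_1<\theta\le\theta_1+\tfrac14e^{-\theta_1}.
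\end{equation}
Choose $r_1$ with $\theta(r_1)=\theta_1$. For $r_1\le s\le r$ we write
\begin{equation}
|S_su_{r_1}|^2=S_s|u_{r_1}|^2-\mathcal Q/\rho,\qquad \mathcal Q=S_s|\Psi_{r_1}|^2-|S_s\Psi_{r_1}|^2\ge0 .
\end{equation}
The first term converges to $e^{-\theta_1}$ in $L^1$, by the induction hypothesis. In the Gaussian measure of covariance $H^{-1}$, the form $\mathcal Q$ has mean $\frac1{2\pi}\ln(s/r_1)+O(1)\le2\rho(\theta-\theta_1)+o(\rho)$. Its variance is bounded, because the logarithm is square integrable. By (G3), and because $u_s-S_su_{r_1}=O(\rho^{-1/2})$,
\begin{equation}
\tfrac12e^{-\theta_1}-o(1)\le|u_s|^2\le e^{-\theta_1}+o(1)
\end{equation}
with probability tending to one, uniformly in $s$. The scales $s\le r_1$ are covered by the induction hypothesis, applied along subsequences. Hence Eq.~\eqref{hyp} holds with $\eta_0=\frac12e^{-\theta_1/2}$, and Section \ref{gaussian} gives Eq.~\eqref{modulus} at $\theta$.

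The map $\theta_1\mapsto\theta_1+\frac14e^{-\theta_1}$ passes any finite value in finitely many steps. By Eq.~\eqref{eos}, the largest scale satisfies
\begin{equation}
\theta(1)=\frac{\ln(1/a)}{4\pi\rho}\to\frac{(1-\alpha)/2}{1/t-\alpha}=\Theta .
\end{equation}
Equations \eqref{hyp} and \eqref{modulus} are therefore valid up to $r=1$.

We can now calculate both fractions. Since $u_1=\zeta/\sqrt\rho+O(\rho^{-1/2})$ and $4\pi\rho\tau/N\to1-\alpha t$,
\begin{equation}
\frac{N_0}N=\frac{4\pi\rho\tau}{N}\,\frac{\av{|\zeta|^2}}{\rho}\to(1-\alpha t)\,e^{-\Theta}.
\end{equation}
For the superfluid fraction, note that $v_z$ has no divergence and is thus orthogonal to all gradients. Freezing $\omega$ at the point $\zeta/\sqrt\rho$ shows that $A_1$ is a gradient up to $O(1/\rho)$. Equations \eqref{JA} and \eqref{lift}, with $r=1$, then give $\|J(v_z)\|_2\le[C\varepsilon_k+o(1)]\sqrt\rho$ for every large $k$. By Eq.~\eqref{sigma2}, $\sigma=4\pi\rho+o(K)$, that is, $N_s/N\to1-\alpha t$. This completes the proof of the theorem.

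\subsection{Comparison with the Bogoliubov theory}
In our notation, the condensate fraction of Refs.~\cite{ts2019,review} is
\begin{equation}
\frac{n_0}{n}\bigg|_{\text{Bog}}=1-\frac{\tilde g}{4\pi}-\frac{1+\sqrt{1+\tilde gN/2\pi}}{N}+\frac\tau N\ln\Big(e^{(2/\tau)\sqrt{1+\tilde gN/2\pi}}-1\Big).
\end{equation}
In the limit \eqref{scaling} it tends to
\begin{equation}
1-\frac{(1+\alpha)t}{2}=(1-\alpha t)(1-\Theta).
\end{equation}
The Gaussian approximation thus replaces $e^{-\Theta}$ with $1-\Theta$. It is asymptotically correct for $\alpha=1$, where the ideal-gas law $1-t$ is recovered, and too small for all $\alpha<1$ and $t>0$. Its zero, at $2\Tz/(1+\alpha)$, is produced by this truncation. For $\alpha>0$ the two fractions actually vanish together at
\begin{equation}
T_c\sim\frac{\Tz}{\alpha}\sim\frac{2\pi\hbar^2n}{mk_{\text B}\ln(1/\tilde g)},
\end{equation}
which is the leading-order BKT temperature of the flat gas \cite{fisher,prs}. For $\alpha=0$, the condensate fraction is $e^{-t/2}$ at every fixed $t$.

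As an example, take $\tilde g=N^{-1/2}$. The Bogoliubov theory predicts that the condensate disappears at $t=4/3$. At that temperature Eq.~\eqref{main} gives $n_0/n=1/(3e)\approx0.12$ and $n_s/n=1/3$, and the condensate persists up to $t=2$.

\section{Conclusions and outlook}
We have obtained the phase diagram of a weakly interacting spherical Bose gas at large atom number, from a functional integral that contains all vortex configurations. At leading order, this answers the three questions recalled in the introduction. The critical temperature is $\Tz/\alpha$. No interval of $t$ supports condensation without superfluidity, or superfluidity without condensation. The vortices leave the superfluid fraction equal to $1-\alpha t$ throughout the ordered phase. In addition, Eq.~\eqref{finite} shows that, at any finite size, the repulsion never lowers the condensate of the model below Einstein's value.

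The result has two limitations. First, we have not proved the reduction from the quantum Hamiltonian to the classical field. It is the standard weak-coupling description, but the rigorous derivations \cite{lnr,fkss,caraci} concern flat space and fixed $\lambda$. Second, we have calculated limits, and we expect them to be approached only logarithmically in $N$. A window of relative width $1/\ln N$ around the transition is not resolved. In the small shells discussed in Ref.~\cite{review} such a window can be sizable, and different finite-size criteria for the two phenomena need not agree within it.

Calculating these corrections is the natural next step toward the experiments. The extension to ellipsoidal shells requires a new ingredient, since our argument uses a mirror symmetry between every pair of points.

\appendix

\section{Stability bound}
\label{stability}
We repeat Nelson's argument \cite{nelson,simon}, keeping track of the parameters. Let $U=\lambda\int\wick{q(\psi)}$, where the quartic part of $q$ is $|z|^4/2$ or $|z|^4$, and the coefficients of degree $j<4$ are $O(K^{2-j/2})$. Let $U_L$ be the same expression for $\Pi_L\psi$, with $L\ge2$.

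The variance of $\Pi_L\psi(x)$ is at most $C\ln L$, so $U_L\ge-C\lambda(K+\ln L)^2$. Uniformly in $M\ge1$, the kernel of $(1-\Pi_L)C_M$ has $L^2$ norm $O(1/L)$, and the kernels of $C_M$ and $\Pi_LC_M$ are bounded in $L^6$. By Wick's theorem, the Gaussian $L^2$ norm of $U-U_L$ is at most $C\lambda K^2L^{-1/2}$. The moment bound for quartic polynomials then gives
\begin{equation}
\nu_M\big(-U>C\lambda(K+\ln L)^2+1\big)\le Ce^{-cL^{1/8}}\qquad\text{for }L\ge(\lambda K^2)^4 .
\end{equation}
Since $\ln\lambda\le CK$, summing over $L$ yields $\int e^{-U}\text d\nu_M\le e^{C\lambda K^2}$.

This bounds $Z[2\mathcal V]$. Adding to $V$ the term $-\lambda K^{3/2}\int\re\psi$, and using $Z\ge e^{-4\pi\lambda\rho}$, we also get $\nu(\re\zeta>C\sqrt K+y)\le e^{-y}$. By phase symmetry, $|\zeta|/\sqrt K$ has bounded exponential moments.

At fixed parameters, the same argument bounds $Z[2q]$ uniformly over the two families used in Eq.~\eqref{folding}, and Jensen's inequality bounds $Z[q]$ below. The map $q\mapsto\int\wick{q_x}$ is continuous from square-integrable coefficients to $L^2(\nu_M)$. Continuity of $Z[q]$ follows from $|e^{-U}-e^{-U'}|\le|U-U'|(e^{-U}+e^{-U'})$.

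\section{Vector fields with a coarse-grained weight}
\label{weighted}
We prove Eqs.~\eqref{multiplier} and \eqref{separated}, in the notation of Section \ref{vortices}. All the vector fields involved are $r''$-local. By Eq.~\eqref{extend}, it suffices to consider bumps of size $s\le r''$.

\textit{Multiplication by a slow function.} Let $\mathcal G$ be the event that $(r'')^j|\nabla^ju''|\le k^{-1/3}$ for $j=1,2,3$, on the cap of radius $r''$ around the bump. By (G2), its complement has probability at most $C\exp(-c\rho k^{-2/3})$. If $E=O(C_k/r')$, then $s\sup_v|\int E\cdot v|=O(C_kr''/r')$. By H\"older's inequality, the complement of $\mathcal G$ contributes to $\wn E_s$ at most
\begin{equation}
C_k\exp\big(C\rho/k-c\rho k^{-2/3}\big)=o(1)
\label{rare}
\end{equation}
for large fixed $k$. On $\mathcal G$, the test field $\phi(u'')v$ is a bump multiplied by at most $C\|\phi\|_{C^2}$. Therefore
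\begin{equation}
\wn{\phi(u'')E}\le C\|\phi\|_{C^2}\wn E+o(1),
\label{mult2}
\end{equation}
which contains Eq.~\eqref{multiplier}.

\textit{Exponential weights.} Let $\beta=k^{1/4}$. For $e\in\{\pm1,\pm i\}$ define
\begin{equation}
\ell=\beta\re[\bar e(u''-z_0)],\qquad E=e^{\ell}B,\qquad b=e^\ell\dv B=\dv E-\gamma,\qquad \gamma=E\cdot\nabla\ell .
\end{equation}
Wherever $B$ or its gradient is nonzero, $e^\ell\le e^{\beta\eta}e^{\beta|u''-u'|}$. Since $\beta^2/k\le1$, (G1) and (G2) give $E=O(\delta/r')$ and $b=O(\delta/r'^2)$, with $\delta=e^{\beta\eta}$.

The sum $\ell(x)+\ell(y)$ is an affine functional of $\psi$, symmetric under the mirror that exchanges $x$ and $y$. Its exponential is thus the product of an observable of one hemisphere and of its mirror image. Consequently, $E$ and $b$ satisfy the sign conditions \eqref{signs} as soon as $d>4r'$, even though the weight has the longer range $2r''$. The derivations of Eqs.~\eqref{transverse} and \eqref{longitudinal} use only these signs and the pointwise bounds, so both apply.

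It remains to control $\gamma$. On $\mathcal G$, the product of a scalar bump with $r''\nabla\ell$ is a vector bump multiplied by at most $C\varepsilon$, where $\varepsilon=\beta k^{-1/3}=k^{-1/12}$. The kernel of $Q_s$ is a sum of bumps of size $s$ with bounded total weight. Using Eq.~\eqref{rare},
\begin{equation}
\|Q_s\gamma\|_2\le\frac{C\varepsilon\wn E+o(1)}{r''\min(s,r'')}.
\end{equation}
For $s>r''$ this follows because $\|Q_s\gamma\|_2$ decreases with $s$. The same monotonicity gives $\|\int b\,\|_2=\|\int\gamma\|_2\le4\pi\|Q_s\gamma\|_2$.

Set $\Lambda=\varepsilon^{-1/4}$, and let $s\le\min(1,\Lambda r'')$. We apply the first inequality in Eq.~\eqref{longitudinal} with $s'=\Lambda s$, or the second one if $\Lambda s>1$. Together with Eq.~\eqref{transverse} and $\mathcal D(s')\le C\wn E$, this yields
\begin{equation}
\mathcal D(s)+\mathcal C(s)\le C\delta+C(\Lambda^{-1}+\Lambda^3\varepsilon)\wn E+o(1).
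\end{equation}
This bound controls the modes with $l\ge1/(\Lambda r'')$. By Eq.~\eqref{spectral}, the remaining modes contribute at most $C\wn E/\Lambda$ to $\wn E_s$ when $s\le r''$. Equation \eqref{extend} now gives $\wn E\le C\delta+C\wn E/\Lambda+o(1)$. The norm $\wn E$ is finite, so for large $k$
\begin{equation}
\wn{e^\ell B}\le Ce^{\beta\eta}+o(1).
\end{equation}

Finally, we write $\phi(u'')B=\tilde\phi(u'')\sum_ee^{\ell}B$, with $\tilde\phi(w)=\phi(w)/\sum_e\exp\{\beta\re[\bar e(w-z_0)]\}$. On the support of $\phi$ the denominator is at least $e^{2\sqrt2\beta\eta}$, and hence $\|\tilde\phi\|_{C^2}\le Ce^{-2\beta\eta}$. Equation \eqref{mult2} then gives Eq.~\eqref{separated}.

\begin{thebibliography}{99}
\bibitem{zobay} O. Zobay and B. M. Garraway, Phys. Rev. Lett. \textbf{86}, 1195 (2001).
\bibitem{carollo} R. A. Carollo et al., Nature \textbf{606}, 281 (2022).
\bibitem{review} A. Tononi and L. Salasnich, \textit{Shell-shaped atomic gases}, Phys. Rep. \textbf{1072}, 1 (2024), arXiv:2309.15710.
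\bibitem{ts2019} A. Tononi and L. Salasnich, Phys. Rev. Lett. \textbf{123}, 160403 (2019).
\bibitem{t2022} A. Tononi, Phys. Rev. A \textbf{105}, 023324 (2022).
\bibitem{kotsubo} V. Kotsubo and G. A. Williams, Phys. Rev. B \textbf{33}, 6106 (1986).
\bibitem{tps} A. Tononi, A. Pelster, and L. Salasnich, Phys. Rev. Research \textbf{4}, 013122 (2022).
\bibitem{shyta} V. Shyta, F. S. Nogueira, and A. M. Cook, \textit{Bose-Einstein condensation and superfluidity on a fuzzy sphere}, arXiv:2607.27470.
\bibitem{fantoni} R. Fantoni, \textit{Path integral Monte Carlo on a sphere}, arXiv:2603.22338.
\bibitem{popov} V. N. Popov, \textit{Functional Integrals in Quantum Field Theory and Statistical Physics} (Reidel, Dordrecht, 1983).
\bibitem{mora} C. Mora and Y. Castin, Phys. Rev. A \textbf{67}, 053615 (2003).
\bibitem{bramwell} S. T. Bramwell and P. C. W. Holdsworth, J. Phys.: Condens. Matter \textbf{5}, L53 (1993).
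\bibitem{fisher} D. S. Fisher and P. C. Hohenberg, Phys. Rev. B \textbf{37}, 4936 (1988).
\bibitem{prs} N. Prokof'ev, O. Ruebenacker, and B. Svistunov, Phys. Rev. Lett. \textbf{87}, 270402 (2001).
\bibitem{ps} N. Prokof'ev and B. Svistunov, Phys. Rev. A \textbf{66}, 043608 (2002).
\bibitem{mcbryan} O. A. McBryan and T. Spencer, Commun. Math. Phys. \textbf{53}, 299 (1977).
\bibitem{fs} J. Fr\"ohlich and T. Spencer, Commun. Math. Phys. \textbf{81}, 527 (1981).
\bibitem{newman} C. M. Newman and W. Wu, \textit{Gaussian fluctuations for the classical XY model}, arXiv:1605.01297.
\bibitem{dms} A. Deuchert, S. Mayer, and R. Seiringer, Forum Math. Sigma \textbf{8}, e20 (2020).
\bibitem{hj} F. Haberberger and L. Junge, \textit{A second order upper bound to the free energy of the two dimensional Bose gas}, arXiv:2604.10270.
\bibitem{lnr} M. Lewin, P. T. Nam, and N. Rougerie, Invent. Math. \textbf{224}, 315 (2021).
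\bibitem{fkss} J. Fr\"ohlich, A. Knowles, B. Schlein, and V. Sohinger, \textit{The Euclidean $\phi^4_2$ theory as a limit of an interacting Bose gas}, arXiv:2201.07632.
\bibitem{caraci} C. Caraci, A. Knowles, A. Ranallo, and P. Torres Giesteira, \textit{The Euclidean $\phi^4_2$ theory as a limit of an inhomogeneous Bose gas}, arXiv:2603.12241.
\bibitem{simon} B. Simon, \textit{The $P(\phi)_2$ Euclidean (Quantum) Field Theory} (Princeton University Press, 1974).
\bibitem{dimock} J. Dimock, \textit{Markov quantum fields on a manifold}, Rev. Math. Phys. \textbf{16}, 243 (2004).
\bibitem{fss} J. Fr\"ohlich, B. Simon, and T. Spencer, Commun. Math. Phys. \textbf{50}, 79 (1976).
\bibitem{fils} J. Fr\"ohlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. \textbf{62}, 1 (1978).
\bibitem{burchard} A. Burchard and M. Fortier, \textit{Random polarizations}, Adv. Math. \textbf{234}, 550 (2013).
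\bibitem{stein} C. Stein, in \textit{Proceedings of the Sixth Berkeley Symposium on Mathematical Statistics and Probability}, Vol.~2, p.~583 (1972).
\bibitem{nelson} E. Nelson, in \textit{Mathematical Theory of Elementary Particles}, p.~69 (MIT Press, 1966).
\end{thebibliography}

\end{document}
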